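\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,array,fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BR}{\mathbb R}
\newcommand{\BN}{\mathbb N}
\newcommand{\MA}{\mathcal A}
\newcommand{\MB}{\mathcal B}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\tow}{tow}

\title{\bf Coloring Chains of Nearly Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haramaty and Sudan asked whether two parties whose priors agree up to a bounded factor can compress a message deterministically to a length that does not depend on the number $N$ of possible messages. This is a question about the chromatic number of a graph whose vertices are chains $A_0\subseteq A_1\subseteq\cdots$ of subsets of $[N]$. We remove the dependence on $N$ for all chains that grow slightly less than exponentially. If $|A_t|\le R\,g(t)$, where $\log g(t)=O(t/a^{\log^*t})$ for an absolute constant $a$, then $R^{1+o(1)}$ colors suffice for every $N$. No bound independent of $N$ holds once $\log g(t)/t\to\infty$. We obtain an error-free deterministic compression scheme whose length is independent of $N$ whenever the probabilities decay slightly faster than every power law. For log-concave priors its expected length is $(1+o(1))H(P)+O(1)$. The case of exactly exponential growth, which corresponds to arbitrary priors, remains open.
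\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $c:V(G)\to[N]$ be a proper coloring of a graph $G$, and let $s:\BN\to[1,\infty)$. We say that $c$ has {\it growth at most} $s$ if, for every $t$, every ball of radius $t$ in $G$ contains at most $s(t)$ different colors. We study the functions $s$ for which this forces $\chi(G)$ to be bounded independently of $N$. Nothing is assumed about the degrees of $G$.

There is a universal graph for this problem. A {\it chain} is a sequence $\MA=\langle A_0,A_1,\ldots\rangle$ with $A_0\subseteq A_1\subseteq\cdots\subseteq[N]$ and $|A_0|=1$. The {\it chain graph} $U(N,s)$ has as vertices the chains with $|A_t|\le s(t)$ for all $t$. Two chains $\MA,\MB$ are adjacent if
\begin{equation}
\label{eq:adj}
A_0\ne B_0,\qquad\text{and}\qquad A_t\subseteq B_{t+1},\quad B_t\subseteq A_{t+1}\quad\text{for all }t\ge0.
\end{equation}
Coloring $\MA$ by the element of $A_0$ has growth at most $s$, because a chain $\MB$ within distance $t$ of $\MA$ has $B_0\subseteq A_t$. Conversely, a coloring of $G$ of growth at most $s$ gives a homomorphism $G\to U(N,s)$, in which $A_t$ is the set of colors within distance $t$ of a vertex.

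Earlier work has considered chains that are cut off at a set $A_k$ of size at most $S$. Haramaty and Sudan \cite{HS} colored these with $2^{O(S)}\log^{(k)}N$ colors. Golowich \cite{Gol} showed that for fixed $k$ and $S\ge2k+1$ the chromatic number has order $\log^{(2k)}N$, with a constant between $2^{(S-2k-4)/2}$ and $2^{2^{O(S)}}$. His work extends that of Erd\H{o}s et al.\ \cite{EFHKRS} and of Szegedy and Vishwanathan \cite{SV} on $k=1$. Thus no fixed number of sets is enough for a bounded coloring. Taking $k$ near $\log^*N$ does not help directly, since $S=s(k)$ then grows with $N$. In this paper we use the whole chain, and we prove bounds that do not involve $N$.

{\bf Notation.} We write $\BN=\{0,1,2,\ldots\}$, and $\log$ has base 2. Its $j$-th iterate is $\log^{(j)}$, and $\log^*x$ is the least $j$ with $\log^{(j)}x\le1$. We put $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$, so that $\log^*x\le k$ exactly when $x\le\tow(k)$. Graphs may be infinite, and $\dist$ is graph distance. We let $\clip(x)=\min(1,\max(0,x))$. Intervals are closed and bounded. The {\it oscillation} of a function on an interval is its maximum minus its minimum there.

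\subsection{Motivation}
\label{sec:motivation}

Two distributions $P,Q$ on $[N]$ are {\it $\Delta$-close} if $2^{-\Delta}Q(m)\le P(m)\le2^\Delta Q(m)$ for every $m$. Alice has a prior $P$ and a message $m$ drawn from $P$. Bob has a prior $Q$, about which Alice knows only that it is $\Delta$-close to $P$. An {\it error-free scheme} consists of deterministic maps $E,D$, with $E(P,m)\in\{0,1\}^*$, such that $D(Q,E(P,m))=m$ for all $m$ and all $\Delta$-close $P,Q$. Its {\it expected length} on $P$ is the mean of $|E(P,m)|$.

With shared randomness, $H(P)+2\Delta+O(1)$ bits suffice \cite{JKKS}; see \cite{BJ} for lower bounds. Haramaty and Sudan \cite{HS} gave an error-free scheme of expected length $O(H(P)+\Delta+\log\log N)$, and asked whether any dependence on $N$ is needed. Their second scheme is exponential in $H(P)$ and $\Delta\log^*N$. It may drop messages, but it is error-free for priors close to flat, geometric or binomial distributions.

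Chains enter as follows. If $P(m)\ge2^{-r}$, let $A_0=\{m\}$, and for $t\ge1$ let $A_t$ consist of the messages of probability at least $2^{-r-2\Delta t}$. Two senders who have the same $r$, hold different messages and could face the same receiver have adjacent chains. So it is enough for Alice to send $r$ and the color of her chain. The growth of this chain is governed by the tail of $P$. It is linear for a geometric prior, exponential for a power law, and never more than exponential.

\subsection{Overview of results}

Call a nondecreasing function $g:\BN\to[1,\infty)$ {\it tame} if
$$
\log g(t)=O\!\left(t/a^{\log^*t}\right),
$$
where $a$ is an absolute constant fixed in Section \ref{sec:upper}. Polynomials are tame. So are $2^{t^{0.99}}$, and every $g$ with $\log g(t)=O(t/\log^{(j)}t)$ for some fixed $j$. Our main result is the following.

\begin{theorem}
\label{thm:main}
For every tame $g$ and every $\gamma>0$ there is a constant $C=C(g,\gamma)$ with the following property. If $R\ge1$ and $G$ has a proper coloring of growth at most $R\cdot g$, then $\chi(G)\le CR^{1+\gamma}$. In particular, $\chi(U(N,R\cdot g))\le CR^{1+\gamma}$ for every $N$.
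\end{theorem}

The exponent of $R$ cannot be less than 1, as the clique on $\lfloor R\rfloor$ vertices shows. The growth condition is also nearly the best possible.

\begin{theorem}
\label{thm:lower}
If $s(t)\ge2t+1$ for all $t$ and $\log s(t)/t\to\infty$, then $\chi(U(N,s))\to\infty$ as $N\to\infty$.
\end{theorem}

The threshold for bounded chromatic number is therefore exponential growth, up to a factor $2^{O(\log^*t)}$ in the exponent; see Table \ref{tab:growth}. The simplest case of Theorem \ref{thm:main} is the uncertainty graph of \cite{HS}, whose vertices are rankings of $[N]$. Two rankings are adjacent if their top items differ and no item moves more than $\ell$ places. Coloring by the top item has growth at most $\ell(t+1)$, so $\ell^{1+o(1)}$ colors suffice.

For the application to compression, let $h_g(P)$ be the least $h\in\BN$ such that
$$
\left|\{m:P(m)\ge2^{-t}\}\right|\le2^hg(t)\qquad\text{for all }t\in\BN.
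$$

\begin{theorem}
\label{thm:compress}
For every tame $g$, every $\Delta\ge0$ and every $\gamma>0$ there is a constant $C$ such that, for every $N$, some error-free scheme has expected length at most $(1+\gamma)h_g(P)+C$ on every prior $P$.
\end{theorem}

For instance, the expected length is bounded if the $i$-th most likely message has probability at most $i^{-\log\log i}$ for all $i$ beyond a fixed point. It is at most $(1+\gamma)H(P)+C$ for all flat, geometric and binomial priors. Both statements follow from Corollary \ref{cor:priors}. We do not settle the question of Haramaty and Sudan for arbitrary priors, since power laws lie just beyond the range of Theorem \ref{thm:main}.

To prove Theorem \ref{thm:main}, we lay the $N$ colors out along a line. Each vertex $v$ gives a color the length $e^{-\ep t}$, where $t$ is its distance from $v$. Neighbors then agree closely on short distances along the line, but not on positions, because their small disagreements add up. We construct substitutes for position, called {\it clocks}, on which neighbors do agree. Clocks exist trivially when $\ep=0$, and we show how to turn clocks for $\ep^2$ into clocks for $\ep$. Each such step has to choose among a number of alternatives. If we paid for these choices with colors, the cost would accumulate and would depend on $N$. The key point, Lemma \ref{lem:waveclock}, is that we can pay with a loss of precision instead, and the gap between $\ep^2$ and $\ep$ absorbs that loss.

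Three ingredients come from elsewhere. Clocks are similar to the level functions that Lindenstrauss \cite{Lin} built from markers in topological dynamics (see also \cite{Gut}). Lemma \ref{lem:interior} is a deterministic form of the prefix recursion for the interior point problem of Bun, Nissim, Stemmer and Vadhan \cite{BNSV}, which is in the spirit of Cole and Vishkin \cite{CV}. Theorem \ref{thm:lower} is a short application of the argument of Marks \cite{Mar}, in the round elimination form discussed in \cite{BCGGRV}, to the shift graphs used in \cite{Linial,HS,Gol}.

\section{Clocks and waves}
\label{sec:clocks}

Fix a graph $G$. Implied constants in this section are absolute.

A {\it weighting} $\mu$ assigns to each vertex $v$ a measure $\mu_v$ on $\BR$ whose density is bounded above and below by positive constants. The {\it length} of an interval at $v$ is its $\mu_v$-measure, and $d_v(y,z)$ is the length of the interval between $y$ and $z$. Note that $(\BR,d_v)$ is isometric to the usual real line. The weighting is {\it $\ep$-steady} if $\mu_u\le e^\ep\mu_v$ whenever $u$ and $v$ are adjacent. We always take $0<\ep\le1$, so that $e^\ep\le1+2\ep$.

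A {\it family} $f$ assigns a function $f_v:\BR\to\BR$ to each vertex. It is {\it $L$-Lipschitz} if every $f_v$ is $L$-Lipschitz for $d_v$. It is {\it $\delta$-slow} if $|f_u(z)-f_v(z)|\le\delta$ for all $z$ and all adjacent $u,v$. We say that $f_v$ {\it runs} on an interval $I$ if $f_v(z)-f_v(y)=d_v(y,z)$ for all $y\le z$ in $I$. We omit the subscript $v$ when only one vertex is involved.

\begin{definition}
A {\it $\delta$-clock} for $\mu$ is a triple $(\phi,\rho^0,\rho^1)$ of $\delta$-slow families such that:
\begin{enumerate}
\item $\phi$ takes values in $[0,1]$ and is $\frac1{100}$-Lipschitz;
\item $\rho^0_v$ runs on every interval on which $\phi_v<1$;
\item $\rho^1_v$ runs on every interval on which $\phi_v>0$.
\end{enumerate}
A $\delta$-clock for $\mu$ {\it at scale $\lambda$} is a $\delta$-clock for the weighting $\mu/\lambda$.
\end{definition}

\begin{definition}
Let $A\ge1$. A {\it $(D,A,\delta)$-wave} for $\mu$ is a list of $D$ families that take values in $[-1,1]$, are $1$-Lipschitz and are $\delta$-slow, with the following property. At every vertex and on every interval of length $A$, at least one of them has oscillation at least $1/10$.
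\end{definition}

A wave is a much weaker object than a clock, as it need only be far from constant. We will show that it can nevertheless be turned into a clock. We use the following observation several times.

\begin{lemma}
\label{lem:glue}
Let $p\ge0$ be an $L$-Lipschitz function. If $|f|\le p$ and $f$ is locally $L$-Lipschitz on $\{p>0\}$, then $f$ is $L$-Lipschitz.
\end{lemma}
\begin{proof}
Let $y<z$. If $p>0$ on $[y,z]$, then $|f(y)-f(z)|\le Ld(y,z)$ by the local bound. Otherwise $p$ has a zero in $[y,z]$, and $|f(y)|+|f(z)|\le p(y)+p(z)\le Ld(y,z)$.
\end{proof}

Our source of running functions is the {\it envelope} of a family $F$, defined by
$$
\widehat F_v(z)=\inf_{y\le z}\big(F_v(y)+d_v(y,z)\big).
$$

\begin{lemma}
\label{lem:envelope}
Let $\mu$ be $\ep$-steady and $M\ge1$. Let $F$ be an $M$-Lipschitz, $\delta$-slow family with values in $[0,H]$. Then $0\le\widehat F\le F$, and $\widehat F$ is $M$-Lipschitz and $(\delta+2\ep H)$-slow. Moreover, $\widehat F_v$ runs on every interval on which $\widehat F_v<F_v$.
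\end{lemma}
\begin{proof}
Taking $y=z$ gives $\widehat F\le F$. The infimum is attained at some $y$ with $d_v(y,z)\le H$. Using the same $y$ at a neighbor $u$ gives $\widehat F_u(z)\le\widehat F_v(z)+\delta+2\ep H$.

Now fix $v$ and $z\le z'$. From the definition,
\begin{equation}
\label{eq:rise}
\widehat F(z')\le\widehat F(z)+d(z,z').
\end{equation}
Let $y$ attain the infimum for $z'$. If $y\le z$, then equality holds in (\ref{eq:rise}). If $y>z$, then $\widehat F(z')\ge F(y)\ge\widehat F(z)-Md(z,z')$. Hence $\widehat F$ is $M$-Lipschitz. Applying (\ref{eq:rise}) to $y$ and $z'$ shows that $F(y)\le\widehat F(y)$. So if $\widehat F<F$ on $[z,z']$, then $y<z$ and equality holds in (\ref{eq:rise}).
\end{proof}

The next lemma is the heart of the argument. The number $D$ of families in the wave affects the scale and the precision of the resulting clock, but the clock has only two running functions whatever $D$ is.

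\begin{lemma}
\label{lem:waveclock}
If $\mu$ is $\ep$-steady and has a $(D,A,\delta)$-wave, then $\mu$ has an $O(D^2A^2(\delta+\ep))$-clock at scale $1/(144000D)$.
\end{lemma}
\begin{proof}
We first merge the wave into a single family $\psi$ that keeps returning to both $0$ and $1$. Let $f^1,\ldots,f^{2D}$ be the families of the wave together with their negatives. Put $M=40A$ and $\ell=1/80$, and define
$$
F^j=M(1+f^j),\qquad G^j=(F^j-\widehat F^j)/M,\qquad q^j=\clip(40G^j-1).
$$
By Lemma \ref{lem:envelope}, $G^j$ is $2$-Lipschitz, and so $q^j$ is $80$-Lipschitz. We need two facts, each at a fixed vertex.

\begin{enumerate}
\item[(a)] {\it If $q^j(z)>0$, then $\widehat F^j$ runs on the ball of radius $\ell$ about $z$.} Indeed, $G^j(z)>1/40$, so $G^j>0$ on this ball.

\item[(b)] {\it Every interval of length $A$ contains a point $z$ such that, for some $j$, we have $q^j=1$ on the ball of radius $\ell$ about $z$.} Indeed, the interval contains $y<z$ with $f^j(z)-f^j(y)\ge1/10$ for some $j$. Since $\widehat F^j(z)\le F^j(y)+A$, we get $G^j(z)\ge1/10-1/40=3/40$. Thus $G^j\ge2/40$ on the ball.
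\end{enumerate}

Let $\beta(x)=\max\big(0,\,1-640D\cdot\min_{n\in\mathbb Z}|x-n\ell|\big)$. This function has period $\ell$ and equals 1 at the multiples of $\ell$. It is positive on a fraction $1/(4D)$ of each period. Put
$$
\psi=\max_{1\le j\le2D}\ q^j\cdot\beta(\widehat F^j).
$$
By (a) and Lemma \ref{lem:glue}, $\psi$ is $720D$-Lipschitz. By Lemma \ref{lem:envelope}, $\widehat F^j$ is $O(A(\delta+\ep))$-slow and $q^j$ is $O(\delta+\ep)$-slow. Hence $\psi$ is $O(DA(\delta+\ep))$-slow.

By (a) and (b), every interval of length $2A$ contains a point where $\psi=1$. Next let $I$ be an interval of length $\ell$. For each $j$, fact (a) shows that either $q^j$ vanishes on $I$ or $\widehat F^j$ runs on all of $I$. In both cases the $j$-th term of the maximum is positive on a subset of $I$ of measure at most $\ell/(4D)$. These $2D$ sets cover at most half of $I$, so $\psi$ vanishes somewhere in $I$.

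We now build the clock from $\psi$. Let $K^0=8A(1-\psi)$ and $K^1=8A\psi$. Both vanish somewhere in every interval of length $2A$, so $\widehat K^0,\widehat K^1\le2A$ everywhere. By Lemma \ref{lem:envelope}, $\widehat K^0$ runs on every interval on which $\psi<3/4$, and $\widehat K^1$ runs on every interval on which $\psi>1/4$. Let $\phi=\clip(2\psi-1/2)$, which is $1440D$-Lipschitz, and let $B=144000D$. Then $(\phi,B\widehat K^0,B\widehat K^1)$ satisfies the three conditions of a clock for the weighting $B\mu$. By Lemma \ref{lem:envelope} again, all three families are $O(D^2A^2(\delta+\ep))$-slow.
\end{proof}

\subsection{Transferring clocks between weightings}
\label{sec:transfer}

Suppose that a weighting $\nu\ge\mu$ has clocks at all scales $\lambda\ge1$. We want clocks for $\mu$. The first step is to observe that any long interval sees an oscillation coming from one of the clocks of $\nu$. Lengths and Lipschitz constants refer to $\mu$ unless $\nu$ is mentioned.

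\begin{lemma}
\label{lem:smooth}
Let $\mu$ be $\ep$-steady, and let $\nu$ have a $\delta$-clock at scale $2^\sigma$. Then there are four $1$-Lipschitz, $(2\delta+4\ep)$-slow families $E^{\sigma,1},\ldots,E^{\sigma,4}$, with values in $[-1,1]$, with the following property. If $I$ is an interval with
$$
\mu_v(I)\ge2400\qquad\text{and}\qquad7\cdot2^\sigma\le\nu_v(I)<14\cdot2^\sigma,
$$
then some $E_v^{\sigma,l}$ has oscillation at least $2/5$ on $I$.
\end{lemma}
\begin{proof}
Let $(\phi,\rho^0,\rho^1)$ be the clock, and put $f^0=(1-\phi)\sin\rho^0$ and $f^1=\phi\sin\rho^1$. These families are $2\delta$-slow, and by Lemma \ref{lem:glue} they are $2$-Lipschitz for $\nu/2^\sigma$. On an interval of length 7 for $\nu/2^\sigma$, one of $1-\phi$ and $\phi$ stays above $0.45$. The corresponding $\rho^i$ then runs through more than $2\pi$, so $f^i$ has oscillation at least $0.9$ there.

For each of the four families $f\in\{\pm f^0,\pm f^1\}$, define
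$$
f^\uparrow_v(z)=\sup_{y\in\BR}\big(f_v(y)-d_v(y,z)\big).
$$
These will be the $E^{\sigma,l}$. They are $1$-Lipschitz and satisfy $f\le f^\uparrow\le1$. The supremum may be restricted to $d_v(y,z)\le2$, so they are $(2\delta+4\ep)$-slow.

The interval $I$ contains 600 non-overlapping intervals of length 4. One of them, say $J$, has $\nu_v(J)<14\cdot2^\sigma/600$, and so $f^0$ and $f^1$ vary by at most $0.05$ on $J$. If $z_0$ is the midpoint of $J$ for $d_v$, then $f^\uparrow(z_0)\le f(z_0)+0.05$ for all four $f$. One of $f^0,f^1$ has oscillation at least $0.9$ on $I$. Hence for one of the four $f$ there is $z\in I$ with $f(z)\ge f(z_0)+0.45$. It follows that $f^\uparrow(z)\ge f^\uparrow(z_0)+0.4$.
\end{proof}

The scale $\sigma$ that works depends on the interval, and there are too many scales to put them all into one wave. We select among them with the next lemma. Call two nondecreasing sequences $x=(x_0,\ldots,x_T)$ and $x'=(x'_0,\ldots,x'_T)$ {\it interlaced} if $x_j\le x'_{j+1}$ and $x'_j\le x_{j+1}$ for $0\le j<T$.

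\begin{lemma}
\label{lem:interior}
For every $M\ge1$ there are $T=O(2^{\log^*M})$ and $n=O(4^{\log^*M})$ for which the following holds. To each nondecreasing sequence $x=(x_0,\ldots,x_T)$ in $\{0,\ldots,M\}$ one can assign a type $\kappa(x)\in[n]$ and an integer $\zeta(x)\in[x_0,x_T]$, so that interlaced sequences of the same type have the same value of $\zeta$.
\end{lemma}
\begin{proof}
If $M\le2$, take $T=0$, let $\zeta(x)=x_0$, and let the type be the value of $x_0$. Otherwise let $T',n',\kappa',\zeta'$ be given for $M'=\lceil\log(M+1)\rceil$. We construct a solution for $M$ with $T=2T'+2$ and $n=4n'$. This suffices, since the recursion ends after $\log^*M+O(1)$ steps.

An {\it $h$-block} is a set of integers of the form $\{i2^h,\ldots,(i+1)2^h-1\}$. Let $p=T'+1$. For $0\le r\le T'$, let $h_r(x)$ be the least $h$ such that $x_{p-r-1}$ and $x_{p+r+1}$ lie in one $h$-block. The sequence $h(x)=(h_0(x),\ldots,h_{T'}(x))$ is nondecreasing and has values in $\{0,\ldots,M'\}$. If $x,x'$ are interlaced and $r<T'$, then
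$$
[x'_{p-r-1},x'_{p+r+1}]\subseteq[x_{p-r-2},x_{p+r+2}],
$$
and so $h(x),h(x')$ are interlaced.

Let $h=\zeta'(h(x))$, and let $X$ be the $h$-block containing $x_p$. If $h=0$, put $\zeta(x)=x_p$. If $h\ge1$, then $h-1<h_{T'}(x)$, so the half of $X$ that contains $x_p$ does not contain both $x_0$ and $x_T$. One of the endpoints of this half therefore lies in $[x_0,x_T]$, and we take it as $\zeta(x)$. The type $\kappa(x)$ records $\kappa'(h(x))$ and, if $h\ge1$, which of the four endpoints of the halves of $X$ was taken.

Suppose that $x,x'$ are interlaced and have the same type. Then they have the same $h$. Since $h\ge h_0(x)$, the block $X$ contains $x_{p-1}$ and $x_{p+1}$, and hence it contains $x'_p$. So $x$ and $x'$ have the same block, and $\zeta(x)=\zeta(x')$.
\end{proof}

\begin{proposition}
\label{prop:transfer}
There is an absolute constant $b\ge2$ with the following property. Let $W\ge2$ and $Q=b^{\log^*W}$, and let $0<\ep\le1/Q$. Suppose that $\mu$ and $\nu$ are $\ep$-steady, and that
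$$
\mu_v(I)\le\nu_v(I)\le\mu_v(I)+W
$$
for all vertices $v$ and intervals $I$. If $\nu$ has a $\delta$-clock at every scale $\lambda\ge1$, then $\mu$ has a $Q(\delta+\ep)$-clock at every scale $\lambda\ge1$.
\end{proposition}
\begin{proof}
We will construct a $(D,A,\delta')$-wave for $\mu$, where $D,A\le2^{O(\log^*W)}$ depend only on $W$, and $\delta'\le2^{O(\log^*W)}(\delta+\ep)$. This is enough. Indeed, the hypotheses still hold when $\mu$ and $\nu$ are both divided by $144000D\lambda$, and Lemma \ref{lem:waveclock} then gives the required clock at scale $\lambda$.

Apply Lemma \ref{lem:interior} with $M=\lceil M_0W\rceil$, where $M_0$ is a large absolute constant. For $0\le j\le T$ put $r_j=1200+7j$, and let $I_j(v,z)$ be the ball of radius $r_j$ about $z$ for $d_v$. Define a nondecreasing sequence $x(v,z)$ by
$$
x_j(v,z)=j+\big\lfloor\log\nu_v(I_j(v,z))\big\rfloor.
$$
Its entries lie between $0$ and $T+\log(2r_T+W)$. Since $T=o(M)$, this is at most $M$ when $M_0$ is large. Put $\eta=6\ep r_T$. If $b$ is large, then $\eta\le1$.

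We first check when two of these sequences are interlaced. If $\dist(u,u')\le3/\eta$, then the measures at $u$ and $u'$ differ by a factor of at most $e^{3\ep/\eta}\le1+1/r_T$. Suppose in addition that $d_u(y,y')$ and $d_{u'}(y,y')$ are at most 6. Then for $j<T$ we have $I_j(u',y')\subseteq I_{j+1}(u,y)$, and also $\nu_{u'}\le2\nu_u$. Thus $x_j(u',y')\le x_{j+1}(u,y)$, and by symmetry
\begin{equation}
\label{eq:interlaced}
x(u,y)\text{ and }x(u',y')\text{ are interlaced.}
\end{equation}

Next we smooth out the types. For $k\in[n]$, call $(u,y)$ a {\it $k$-witness} for $(v,z)$ if $\kappa(x(u,y))=k$ and the number
$$
1-\eta\dist(u,v)-\tfrac12d_u(y,z)
$$
is positive. Let $\omega^k_v(z)$ be the supremum of these numbers over all $k$-witnesses, or $0$ if there are none. The family $\omega^k$ takes values in $[0,1]$ and is $\eta$-slow. It is $1$-Lipschitz, because $d_u\le2d_v$ for every witness. Also $\omega^k_v(z)=1$ when $k=\kappa(x(v,z))$.

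Call $(v,z)$ and $(v',z')$ {\it near} if $v=v'$ and $d_v(z,z')\le1$, or if $z=z'$ and $v,v'$ are adjacent. Let $(u,y)$ and $(u',y')$ be $k$-witnesses for two near pairs. Then any two of $u,v,v',u'$ are within distance $3/\eta$, and
$$
d_u(y,y')\le d_u(y,z)+d_u(z,z')+d_u(z',y')\le2+3(1+1/r_T)\le6.
$$
The same bound holds for $d_{u'}$. By (\ref{eq:interlaced}) and Lemma \ref{lem:interior}, $\zeta(x(u,y))=\zeta(x(u',y'))$. So wherever $\omega^k_v(z)>0$ we may define $\zeta^k_v(z)=\zeta(x(u,y))$ using any $k$-witness, and $\zeta^k$ takes the same value at any two near pairs at which it is defined.

Let $E^{\sigma,l}$ be the families of Lemma \ref{lem:smooth} for $\sigma\in\BN$, and let $E^{\sigma,l}=0$ for $\sigma<0$. Our wave consists of the families
\begin{equation}
\label{eq:wave}
\omega^k\qquad\text{and}\qquad\tfrac12\,\omega^k\cdot E^{\zeta^k-i,\,l}\qquad(k\in[n],\ \ 0\le i\le T+3,\ \ 1\le l\le4),
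\end{equation}
where a product is taken to be $0$ wherever $\omega^k=0$. There are $D=n(4T+17)$ of them. They are $1$-Lipschitz by Lemma \ref{lem:glue}, since $\zeta^k_v$ is locally constant. They are $(\eta+\delta+2\ep)$-slow. Indeed, if $\omega^k(z)$ is positive at both ends of an edge, then both ends use the same family $E^{\sigma,l}$. If it vanishes at one end, then it is at most $\eta$ at the other.

It remains to find an oscillation on each interval $I$ of length $A=2r_T$ at a vertex $v$. Write $I=I_T(v,z)$, and let $k=\kappa(x(v,z))$ and $\zeta=\zeta(x(v,z))$. Since $\omega^k(z)=1$, we are done if $\omega^k\le9/10$ somewhere on $I$. Otherwise $\omega^k>9/10$ and $\zeta^k=\zeta$ throughout $I$. From $x_0(v,z)\le\zeta\le x_T(v,z)$ we get
$$
\log\nu_v(I_0(v,z))<\zeta+1\qquad\text{and}\qquad\log\nu_v(I_T(v,z))\ge\zeta-T.
$$
By continuity, some ball $I'$ about $z$ of radius between $r_0$ and $r_T$ has $\zeta-T\le\log\nu_v(I')\le\zeta+1$. Let $\sigma=\lfloor\log(\nu_v(I')/7)\rfloor$. Then $\sigma\ge0$, because $\nu_v(I')\ge\mu_v(I')\ge2400$, and $\zeta-T-3\le\sigma\le\zeta$. By Lemma \ref{lem:smooth}, some $E^{\sigma,l}$ has oscillation at least $2/5$ on $I'$. The corresponding product in (\ref{eq:wave}) has oscillation at least
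$$
\tfrac12\left(\tfrac9{10}\cdot\tfrac25-\tfrac1{10}\right)>\tfrac1{10}.
$$
Finally, $n$ and $T$ are at most $2^{O(\log^*W)}$, which gives the stated bounds on $D$, $A$ and $\delta'$.
\end{proof}

\section{Upper bounds for chain graphs}
\label{sec:upper}

Let $c:V(G)\to[N]$ be a proper coloring of a nonempty graph. Let $\tau_v(\alpha)$ be the distance from $v$ to the nearest vertex of color $\alpha$, or $\infty$ if no such vertex can be reached. For $\ep>0$ put
$$
Z(\ep)=1+\sup_{v}\sum_{\alpha\in[N]}e^{-\ep\tau_v(\alpha)}.
$$
Note that $Z(\ep)\ge2$. We first bound $\chi(G)$ in terms of this function. Let $\theta=1/(8\log b)$, where $b$ is the constant of Proposition \ref{prop:transfer}.

\begin{theorem}
\label{thm:Z}
Let $L\ge2$ be an integer, and let $0<\ep_0\le1/(16L^2)$. Suppose that $\log^*Z(\ep)\le\theta\log(1/\ep)$ for all $0<\ep\le\ep_0$. Then
$$
\chi(G)\le12L\cdot Z(\ep_0)^{1+\log_L12}.
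$$
\end{theorem}
\begin{proof}
Let $\mu^\ep_v$ have density $\max(e^{-\ep\tau_v(\alpha)},1/N)$ on $[\alpha,\alpha+1)$ for $\alpha\in[N]$, and density 1 elsewhere. The weighting $\mu^\ep$ is $\ep$-steady, and it gives $[1,N+1]$ length at most $Z(\ep)$. Decreasing $\ep$ increases the density.

Put $\ep_j=\ep_0^{2^j}$. We show by downward induction on $j$ that $\mu^{\ep_j}$ has a $\sqrt{\ep_j}$-clock at every scale $\lambda\ge1$. To start, choose $J$ so large that $b^{\log^*(N+1)}\le\ep_J^{-1/2}$. The weighting that assigns Lebesgue measure to every vertex has a $0$-clock at every scale $\lambda$, given by $\phi=0$ and $\rho^0(z)=\rho^1(z)=z/\lambda$. Proposition \ref{prop:transfer}, with this weighting as $\nu$ and with $W=N+1$, proves the claim for $j=J$.

For $j<J$, apply Proposition \ref{prop:transfer} with $\mu=\mu^{\ep_j}$, $\nu=\mu^{\ep_{j+1}}$, $W=Z(\ep_j^2)$, and $\ep=\delta=\ep_j=\sqrt{\ep_{j+1}}$. By hypothesis,
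$$
Q\le b^{2\theta\log(1/\ep_j)}=\ep_j^{-1/4}.
$$
We obtain $2\ep_j^{3/4}$-clocks, and $2\ep_j^{3/4}\le\sqrt{\ep_j}$ because $\ep_j\le1/16$. This completes the induction.

From now on we use $\mu=\mu^{\ep_0}$, which has a $\frac1{4L}$-clock at every scale $\lambda\ge1$. Let $z_v=c(v)+1/2$ and $S=\lceil\log_LZ(\ep_0)\rceil$. For each $\sigma\in\{1,\ldots,S\}$, take a clock $(\phi,\rho^0,\rho^1)$ at scale $L^\sigma$. Let $i=0$ if $\phi_v(z_v)\le1/2$, and $i=1$ otherwise, and record the pair
$$
\Big(i,\ \ \big\lfloor4L\rho^i_v(z_v)\big\rfloor\bmod(4L+2)\Big).
$$
The new color of $v$ is the list of these $S$ pairs. The number of colors is at most $(12L)^S$, which is at most the stated bound.

Let $u,v$ be adjacent. Since $c(u)\ne c(v)$ and $\mu_v$ has density 1 on $[c(v),c(v)+1)$, we have $1/2\le d_v(z_u,z_v)\le Z(\ep_0)$. Let $\sigma\ge1$ be least with $d_v(z_u,z_v)\le L^\sigma$. At scale $L^\sigma$, the distance between $z_u$ and $z_v$ lies in $[\frac1{2L},1]$. Suppose that $u$ and $v$ recorded the same $i$ at this scale. As $\phi_v$ is $\frac1{100}$-Lipschitz, $\rho^i_v$ runs between $z_u$ and $z_v$. Moreover $|\rho^i_u(z_u)-\rho^i_v(z_u)|\le\frac1{4L}$. Therefore
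$$
1\le\big|4L\rho^i_u(z_u)-4L\rho^i_v(z_v)\big|\le4L+1.
$$
The integer parts of these two numbers differ by at least 1 and at most $4L+1$, so they are distinct modulo $4L+2$. The new coloring is thus proper.
\end{proof}

We now fix the constant in the definition of tameness to be $a=2^{4/\theta}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y(\ep)=1+\sum_{t\ge0}g(t)e^{-\ep t}$, so that $Z(\ep)\le R\,Y(\ep)$. Choose $K\ge1$ with $\log g(t)\le Kt/a^{\log^*t}$ for all $t\ge1$. Given a small $\ep$, put $k=\lceil\log_a(2K/\ep)\rceil$ and $t_1=\tow(k)$. For $t\ge t_1$ we have $g(t)\le e^{\ep t/2}$, and for $t<t_1$ we have $g(t)\le g(t_1)\le2^{t_1}$. Hence
$$
Y(\ep)\le2+t_12^{t_1}+2/\ep\le\tow(k+2)
$$
once $\ep$ is small enough. Since $k=\frac\theta4\log(1/\ep)+O_g(1)$, there is $\ep_g\in(0,1/4]$ such that
\begin{equation}
\label{eq:Y}
1+\log^*Y(\ep)\le\tfrac\theta2\log(1/\ep)\qquad\text{for all }\ep\le\ep_g.
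\end{equation}

Choose $L$ with $\log_L12\le\gamma/2$, and let $\ep_0=2^{-(1+\log^*R)/\theta}$. We may assume that $R$ exceeds any given constant depending on $g$ and $\gamma$, since the case of small $R$ follows by enlarging $C$. In particular we may assume that $\ep_0\le\min(\ep_g,1/(16L^2))$. For $\ep\le\ep_0$ we have $Y(\ep)\ge1/\ep\ge4$, and so $RY(\ep)\le2^{\max(R,Y(\ep))}$. This gives
$$
\log^*Z(\ep)\le1+\max\big(\log^*R,\ \log^*Y(\ep)\big)\le\theta\log(1/\ep),
$$
so Theorem \ref{thm:Z} applies. By (\ref{eq:Y}), $\log^*Y(\ep_0)\le\log^*R-2$ for large $R$, and therefore $Y(\ep_0)\le\log R$. We conclude that
$$
\chi(G)\le12L\,(R\log R)^{1+\gamma/2}\le CR^{1+\gamma}.\qedhere
$$
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{|>{\centering\arraybackslash}m{4.6cm}|>{\centering\arraybackslash}m{3.4cm}|>{\centering\arraybackslash}m{6cm}|}
\hline
Growth $s(t)$ & $\sup_N\chi(U(N,s))$ & Typical source \\\hline
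$R\cdot(t+1)$ & $R^{1+o(1)}$ & rankings, log-concave priors \\\hline
$R\cdot(t+1)^d$ & $R^{1+o(1)}$ & $p_i\le2^{-i^{1/d}}$ \\\hline
$R\cdot2^{O(t/a^{\log^*t})}$ & $R^{1+o(1)}$ & $p_i\le i^{-\log^{(j)}i}$, with $j$ fixed \\\hline
$R\cdot2^{\Theta(t)}$ & open & power laws, arbitrary priors \\\hline
$2^{\omega(t)}$, at least $2t+1$ & $\infty$ & does not arise from priors \\\hline
\end{tabular}
\caption{Chromatic numbers of chain graphs. Here $p_i$ is the $i$-th largest probability of the prior, and $o(1)$ is taken as $R\to\infty$ with the rest of the growth function fixed.}
\label{tab:growth}
\end{table}

\subsection{The compression scheme}

\begin{proof}[Proof of Theorem \ref{thm:compress}]
We may assume that $\Delta$ is a positive integer. For $h,r\in\BN$, let $G_{h,r}$ be the graph whose vertices are the pairs $(P,m)$ with $h_g(P)\le h$ and $P(m)\ge2^{-r}$. Two pairs $(P,m)$ and $(P',m')$ are adjacent if $m\ne m'$ and $P,P'$ are $2\Delta$-close.

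Color $(P,m)$ by $m$. If $(P',m')$ is within distance $t$ of $(P,m)$, then $P(m')\ge2^{-r-2\Delta t}$. So this coloring has growth at most
$$
2^hg(r+2\Delta t)\le2^hg(2r)\cdot g(4\Delta t).
$$
The function $t\mapsto g(4\Delta t)$ is tame. By Theorem \ref{thm:main}, $G_{h,r}$ has a proper coloring with at most $C_1(2^hg(2r))^{1+\gamma}$ colors, and we fix one for each $h$ and $r$. Here and below, the constants $C_i$ depend only on $g$, $\Delta$ and $\gamma$.

Alice computes $h=h_g(P)$ and $r=\lceil\log(1/P(m))\rceil$. She sends $h$ and $r$ in a self-delimiting code, followed by the color of $(P,m)$ in $G_{h,r}$. A message of probability zero is instead sent in full after a flag bit, which adds one bit to the expected length. Bob looks for a vertex $(P',m')$ of $G_{h,r}$ that has the received color and for which $P'$ is $\Delta$-close to $Q$, and he outputs $m'$. Such a vertex exists, because $(P,m)$ is one. For any such vertex, $P$ and $P'$ are $2\Delta$-close and the two colors agree, so $m'=m$.

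The integers $h$ and $r$ cost $O(\log(h+2)+\log(r+2))$ bits, and $\log g(2r)=o(r)$. So the encoding has length at most $(1+2\gamma)h+\gamma r+C_2$. The messages with a given value of $r$ have total probability at most
$$
2^hg(r)\cdot2^{1-r}\le C_32^{h-r/2}.
$$
Hence the mean of $r$ is at most $2h+C_4$, and the expected length is at most $(1+4\gamma)h+C_5$. Replacing $\gamma$ by $\gamma/4$ completes the proof.
\end{proof}

Call $P$ {\it log-concave} if its support can be listed in some order $m_1,m_2,\ldots$ so that $P(m_i)^2\ge P(m_{i-1})P(m_{i+1})$. The order is not assumed known to Bob. Flat, geometric and binomial distributions are all log-concave.

\begin{corollary}
\label{cor:priors}
Fix $\Delta\ge0$, $\gamma>0$ and an integer $j\ge2$. There is a constant $C$ such that, for every $N$, some error-free scheme has both of the following properties.
\begin{enumerate}
\item If $P$ is log-concave, the expected length is at most $(1+\gamma)H(P)+C$.
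\item Let $M\ge1$, and suppose that the $i$-th largest probability of $P$ is at most $u^{-\log^{(j)}u}$ whenever $u=i/M\ge\tow(j)$. Then the expected length is at most $(1+\gamma)\log M+C$.
\end{enumerate}
\end{corollary}
\begin{proof}
In case 1, let $p$ be the largest probability and $w=\lceil2/p\rceil$. The sequence $P(m_i)$ is unimodal and sums to 1, so it falls below $p/2$ within $w$ places of its mode on either side. By log-concavity, it is at most $2^{-k}p$ at $kw$ places from the mode. Thus $O((t+1)/p)$ messages have probability at least $2^{-t}$. Since $\log(1/p)\le H(P)$, we get $h_g(P)\le H(P)+O(1)$ whenever $g(t)\ge t+1$.

In case 2, suppose that exactly $uM$ messages have probability at least $2^{-t}$. Then either $u<\tow(j)$ or $\log u\cdot\log^{(j)}u\le t$. So $u\le g_j(t)$ for a nondecreasing function $g_j$, depending only on $j$, with $\log g_j(t)=O(t/\log^{(j-1)}t)$ as $t\to\infty$. Hence $h_g(P)\le\lceil\log M\rceil$ whenever $g\ge g_j$.

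Now apply Theorem \ref{thm:compress} to the tame function $g(t)=\max(t+1,g_j(t))$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Here we show that Theorem \ref{thm:main} does not extend beyond exponential growth. The idea is that when a chain may grow by a factor of $n+1$ in one step, the extra set gives no help to a coloring with $n$ colors.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $n$, and choose $t_0\ge1$ such that $(2t+1)(n+1)^t\le s(t)$ for all $t\ge t_0$. Put $s'(t)=2t+1$ for $t\le t_0$, and $s'(t+1)=(n+1)s'(t)$ for $t\ge t_0$. Then $s'\le s$. Let $G_k$ be the graph of finite chains $\langle A_0,\ldots,A_k\rangle$ in $[N]$ with $|A_t|\le s'(t)$, where adjacency is given by (\ref{eq:adj}) for $t<k$.

We first show that $\chi(G_{t_0})>n$ for all large $N$. Elements $x_{-t_0}<\cdots<x_{t_0}$ of $[N]$ determine a vertex with $A_t=\{x_{-t},\ldots,x_t\}$. So an $n$-coloring of $G_{t_0}$ colors the $(2t_0+1)$-subsets of $[N]$. By Ramsey's theorem, some set of size $2t_0+2$ has all these subsets of one color. Its first $2t_0+1$ elements and its last $2t_0+1$ elements determine adjacent vertices, so the coloring is not proper.

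Next let $k\ge t_0$, and suppose that $G_{k+1}$ has a proper $n$-coloring. We show that $G_k$ has one too. For $\MA\in V(G_k)$, say that a neighbor $\MB$ {\it blocks} the color $i$ if no extension of $\MA$ with $A_{k+1}\supseteq B_k$ has color $i$. Suppose that every color $i$ were blocked by some neighbor $\MB^i$. The set $A_{k+1}=A_k\cup B^1_k\cup\cdots\cup B^n_k$ has size at most $s'(k+1)$, and the extension by this set could have no color. So some color is blocked by no neighbor, and we give such a color to $\MA$. If adjacent chains $\MA,\MB$ both received the color $i$, they would have extensions of color $i$ with $A_{k+1}\supseteq B_k$ and $B_{k+1}\supseteq A_k$. These extensions are adjacent, which is impossible.

It follows that $\chi(G_k)>n$ for all $k\ge t_0$. Take $k\ge t_0$ with $s'(k+1)\ge N$. Appending infinitely many copies of $[N]$ to each chain is then a homomorphism $G_k\to U(N,s)$. Hence $\chi(U(N,s))>n$ for all large $N$.
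\end{proof}

\section{Conclusion}

For a growth function $s$ with $s(t)\ge2t+1$, Theorems \ref{thm:main} and \ref{thm:lower} show that $\chi(U(N,s))$ is bounded when
$$
\frac{\log s(t)}{t}=O\big(a^{-\log^*t}\big),
$$
and unbounded when this ratio tends to infinity. In the range between them lies the case $s(t)=R\cdot K^t$. This case covers the untruncated versions of the graphs $W_r$ of \cite{Gol}, and it is what remains of the question of Haramaty and Sudan.

Neither of our arguments reaches it. When $s(t)=K^t$ and $\ep<\ln K$, the quantity $Z(\ep)$ can be a power of $N$. A single application of Proposition \ref{prop:transfer} then loses a factor $2^{O(\log^*N)}$, so the hypothesis of Theorem \ref{thm:Z} fails for fixed $\ep_0$ and large $N$. In the other direction, the proof of Theorem \ref{thm:lower} needs the chains to grow by a factor of $n+1$ at every step to rule out $n$ colors. For exponential growth it therefore rules out only about $K$ colors. Whether $\chi(U(N,K^t))$ is bounded for each fixed $K$ is the main problem left open.

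\end{document}
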